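\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\lra}{\longrightarrow}
\newcommand{\NN}{\mathbb N}
\newcommand{\Fdis}{\mathbf F_{\omega^\omega}}
\newcommand{\Fden}{\mathbf F_{\omega^{\omega^\omega}}}
\newcommand{\f}[1]{\mathit{#1}}
\newcommand{\keep}[1]{\underline{#1}}
\newcommand{\rk}{\operatorname{rk}}

\title{Time, Fresh Values, and Computational Complexity\\ in Multiset Rewriting without Balanced Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Timed multiset rewriting is used to specify security protocols that depend on physical time, such as distance-bounding protocols. Kanovich, Ban Kirigin, Nigam, Scedrov and Talcott proved that its reachability problem is PSPACE-complete when facts have bounded size and actions are balanced, so that the number of facts never changes. We remove the balance hypothesis. Reachability remains decidable for arbitrary actions and unboundedly many facts, provided that boundedly many nonces are in use at any one moment. Some restriction on nonces is known to be necessary. We determine the exact complexity: the problem is $\Fden$-complete in dense time and $\Fdis$-complete in discrete time. If we bound only the nonces that are still being written into new facts, the discrete problem remains $\Fdis$-complete, while the dense problem is undecidable. Thus the two models of time, which have the same complexity for balanced actions, differ in both complexity and decidability without them. The upper bounds come from marked snapshots, a device for shortening plans even though configurations are not well-quasi-ordered by embedding.
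\end{abstract}

\section{Introduction}

A cyber-physical security protocol draws conclusions from the times at which messages are sent and received. In a distance-bounding protocol~\cite{BC}, for example, a quick response is taken as evidence that the prover is close. Kanovich, Ban Kirigin, Nigam, Scedrov and Talcott~\cite{KBNST} model such protocols by multiset rewriting with real timestamps and fresh values (nonces). The existence of an attack becomes a reachability problem. Their main complexity theorem says that this problem is PSPACE-complete if facts have bounded size and all actions are \emph{balanced}, that is, create as many facts as they consume. The same holds in discrete time~\cite{MSCS}.

Balance gives the network, the participants and the intruder a fixed amount of memory. It is retained in later complexity results for the framework~\cite{Compliance,TSDS,Resilience}, because unbalanced rewriting is undecidable even without time~\cite{DLMS}. That undecidability, however, depends on keeping unboundedly many nonces. It leaves open what happens when facts and timestamps accumulate but nonces do not. The theory of timed Petri nets does not answer this question, since a guard here may compare the timestamps of two arbitrarily old facts.

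This paper answers it. The \emph{width} of a plan is the largest number of nonces that, at one moment, have been created and are still going to be used. The \emph{writing width} counts only those that are still going to be put into new facts. Neither parameter bounds the number of facts, the number of distinct timestamps, or the total number of nonces. Every plan of a balanced system has bounded width. For facts of bounded size we obtain the two middle columns of the following table (Theorem~\ref{th:main}).

\begin{center}
\begin{tabular}{l|c|c|c|c}
 & balanced & bounded width & bounded writing width & no bound\\ \hline
discrete & PSPACE-c.\ \cite{MSCS} & $\Fdis$-complete & $\Fdis$-complete & undecidable \cite{DLMS}\\
dense & PSPACE-c.\ \cite{KBNST} & $\Fden$-complete & undecidable & undecidable \cite{DLMS}
\end{tabular}
\end{center}

Here $\Fdis\subsetneq\Fden$ are fast-growing complexity classes~\cite{Schmitz16}. The hardness results hold without any nonces. In particular, the PSPACE bound itself cannot survive the removal of balance.

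The key observation is that an action can inspect an old timestamp but cannot copy it. Two steps that use the same old fact may therefore be served by two different facts, if suitable ones are available. When they are not, a small set of facts is responsible for the shortage, and we mark it. An ordinal measure shows that marking cannot go on for long, and this bounds the length of a shortest plan.

Section~\ref{sec:ex} gives two examples, and Section~\ref{sec:msr} defines the framework and the two widths. Section~\ref{sec:snap} develops marked snapshots. Section~\ref{sec:complex} proves the upper bounds, the matching lower bounds and the undecidability results. Section~\ref{sec:related} discusses related and future work.

\section{Motivating Examples}\label{sec:ex}

In displayed actions, $F@T_1$ is a fact with timestamp $T_1$, and $T$ is the global time. Underlined facts are required but not consumed.

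\subsection{A Verifier That Keeps a Log}

The following verifier runs sessions one after another and logs their start and end. The log can be audited at any later time against a response bound $R$.
\[
\begin{array}{l}
\f{Idle}@T_1\ \lra\ \exists X.\,[\f{Wait}(X)@T,\ \f{Start}(X)@T]\\
\f{Wait}(X)@T_1\ \lra\ \f{Idle}@T,\ \f{Stop}(X)@T\\
\keep{\f{Start}(X)@T_1},\ \keep{\f{Stop}(X)@T_2}\mid T_2>T_1+R\ \lra\ \f{Alarm}@T
\end{array}
\]
The log grows without bound, so the system is not balanced. The audit compares two old timestamps, as does the goal that describes the attack in-between-ticks in~\cite{KBNST}. All plans have writing width at most one. The width also counts the finished sessions that are going to be audited.

\subsection{Chains of Old Facts}

Decidability for unbounded nets is usually proved by showing that configurations are well-quasi-ordered by embedding. Consider, however, the multisets
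\[
\{A@0,\ B@1,\ B@2,\ \dots,\ B@m,\ C@(m+1)\},\qquad m\ge1 .
\]
None of them embeds in another while preserving the constraints $T_2=T_1+1$. Intuitively, a very long chain can nevertheless stand in for a moderately long one. Each step sees only a few links, and the facts it creates do not record which links it saw. So we can match the two ends exactly and serve each remaining step from its own part of the long chain. Section~\ref{sec:snap} makes this precise for arbitrary configurations.

\section{A Multiset Rewriting Framework with Unbounded Memory}\label{sec:msr}

We use the framework of~\cite{KBNST}. Facts are built from a finite first-order alphabet and from nonces, and the \emph{size} of a fact is its number of symbols. We omit sorts, which would only have to be recorded alongside each nonce. A \emph{configuration} is a finite multiset of timestamped ground facts with exactly one fact $\f{Time}@t$. Different copies of a fact are treated as different individuals.

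In \emph{dense time}, timestamps are non-negative reals and the global time may advance by any positive amount. In \emph{discrete time}, timestamps are natural numbers and the global time advances by one. Timestamps in an input are rational.

\subsection{Actions and Constraints}

An \emph{action} has the form
\begin{equation}\label{eq:action}
\begin{array}{l}
\f{Time}@T,\ \mathcal W,\ F_1@T_1,\dots,F_p@T_p\mid\mathcal C\ \lra\\
\qquad\exists\vec X.\,[\f{Time}@T,\ \mathcal W,\ Q_1@(T+D_1),\dots,Q_q@(T+D_q)].
\end{array}
\end{equation}
The facts in $\mathcal W$ are \emph{preserved}, the $F_i$ are \emph{consumed}, and the $Q_i$ are \emph{created}, with $D_i\in\NN$. We say that preserved and consumed facts are \emph{used}. The guard $\mathcal C$ is a set of constraints $T'>T''+D$ and $T'=T''+D$, with $D\in\mathbb Z$, between time variables of the left side. The variables $\vec X$ receive nonces that have not appeared before. As usual, actions mention no particular nonces, and every other variable of the right side occurs on the left. The action is balanced if $p=q$. We do not assume this.

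\subsection{Plans, Width and the Reachability Problem}

A \emph{goal} is a multiset of facts with a guard, and we regard it as an action that consumes and creates nothing. A \emph{step} lets the time advance by some amount, possibly zero, and then applies an instance of an action. A \emph{plan} is a sequence of steps from the initial configuration whose last step applies the goal.

\begin{definition}
A step \emph{writes} the nonces in the facts it creates. It \emph{touches} the nonces in the facts it uses or creates. The \emph{life span} of a nonce runs from the step that creates it (the first step, for an initial nonce) to the last step that touches it. Its \emph{writing span} runs to the last step that writes it. A span is empty if there is no such last step. The \emph{width} of a plan is the largest number of life spans containing a common step. The \emph{writing width} is defined in the same way from writing spans.
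\end{definition}

\begin{definition}
An instance of \emph{width-bounded reachability} consists of a finite set of actions, an initial configuration, a goal, and numbers $k$ and $b$. The question is whether there is a plan of width at most $b$ in which all facts have size at most $k$. \emph{Writing-width-bounded reachability} is defined likewise.
\end{definition}

\begin{remark}
Suppose that the actions are balanced and the initial configuration has $m$ facts. A nonce whose life span contains a step occurs in the configuration just before or just after that step, so all plans have width at most $2mk$. The problem solved in~\cite{KBNST} is therefore a special case of width-bounded reachability. So is reachability, with facts of bounded size, for arbitrary systems that create a bounded number of nonces, or none.
\end{remark}

\section{Marked Snapshots}\label{sec:snap}

We treat three cases together: dense time with life spans, and discrete time with either kind of span. Fix an instance, and call a plan \emph{admissible} if it obeys the bounds $k$ and $b$. Suppose there is one, and fix an admissible plan with the least number $n$ of steps. Our aim is to bound $n$.

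Let $d\ge1$ be an integer bounding the absolute values of the initial timestamps and of the constants in the actions and the goal. Let $r\ge1$ bound the number of facts used by an action or the goal. Put $L=(r+1)d$.

\begin{definition}
For $1\le i\le n$, consider the moment at which the $i$th step from the end is about to apply its action. The \emph{snapshot} $c_i$ consists of the facts present at that moment that are used by one of the last $i$ steps. Its timestamps are shifted so that the global time is $0$. A nonce is \emph{open} in $c_i$ if it already exists at that moment and its span contains that step. We list the open nonces in an arbitrary order.
\end{definition}

The snapshot $c_i$ has at most $ri$ facts, all with timestamps at most $d$, and at most $b$ open nonces. The last $i$ steps write only open nonces and nonces that they create themselves. With life spans the same is true of the nonces they touch, so in that case all nonces of $c_i$ are open. The \emph{label} of a fact is the untimed fact with the $l$th open nonce replaced by the index $l$.

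\subsection{Patterns}

By a \emph{tuple} we mean a sequence of between $1$ and $r$ distinct facts of a snapshot. Its \emph{type} records:
\begin{itemize}
\item the sequence of labels, up to a bijective renaming of the nonces that are not open;
\item whether $t-t'$ is less than, equal to or greater than $D$, for all integers $|D|\le L$ and all $t,t'$ among $0$ and the timestamps of the tuple.
\end{itemize}
The number of types is elementary in the size of the instance.

\begin{definition}
A snapshot has $h$ \emph{marks} if $h$ distinct facts of it have been numbered $1,\dots,h$. A \emph{pattern} is a type together with an assignment of marks to some of its positions. The other positions are \emph{free}, and their number is the \emph{degree} of the pattern.

A \emph{match} of a pattern is a tuple of that type with the prescribed marked fact at each assigned position. The \emph{petal} of the match is the set of facts at its free positions; these facts may be marked or not. A set $P$ of patterns \emph{covers} a snapshot if every tuple matches some member of $P$.

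A pattern of positive degree is \emph{$\theta$-abundant} in a snapshot if it has $\theta$ matches with pairwise disjoint petals. A pattern of degree zero is $\theta$-abundant if it has a match.
\end{definition}

In dense time, types alone are not enough, because a future step can compare its time with the fractional part of a recent timestamp. Call a fact \emph{recent} if its timestamp is at least $-L$.

\begin{definition}
In dense time, let $c$ and $c'$ have $h$ marks each. We say that $c$ \emph{embeds} in $c'$ if there are an increasing bijection $\varphi$ of $\mathbb R$, with $\varphi(0)=0$ and $\varphi(t+1)=\varphi(t)+1$, and an injection from the recent facts of $c$ to the facts of $c'$ with the following properties. The injection preserves labels and sends each timestamp $t$ to $\varphi(t)$. It sends marked facts to the facts with the same marks, and unmarked facts to unmarked facts.
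\end{definition}

\subsection{Shortening a Plan}

\begin{lemma}\label{lem:short}
Let $i<j$. Suppose that $c_i$ and $c_j$ have the same number of open nonces and $h$ marks each, and that $P$ covers $c_i$. In dense time, suppose also that $c_i$ embeds in $c_j$. Then some pattern in $P$ is not $2ri$-abundant in $c_j$.
\end{lemma}

\begin{proof}
Suppose that all of them are. We copy the last $i$ steps so that they start from $c_j$. Together with the first $n-j$ steps, the copies will form an admissible plan with $n-j+i<n$ steps, which is a contradiction.

Let $\varphi$ be given by the embedding in dense time, and be the identity in discrete time. A step taken at time $t\ge0$, measured from $c_i$, is copied at time $\varphi(t)$, measured from $c_j$. Let $\eta$ send the $l$th open nonce of $c_i$ to the $l$th open nonce of $c_j$, and the nonces created by the last $i$ steps to new ones. Let $g$ send each marked fact of $c_i$ to the fact of $c_j$ with the same mark. In dense time, let $g$ also agree with the embedding on recent facts. Then $g$ is injective. As the copying proceeds, extend $g$ by sending each created fact to its copy.

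\emph{Choice of facts.} Consider the next step. We split the facts of $c_i$ that it uses into \emph{near} and \emph{far} ones. In discrete time they are all far. In dense time, one of the $r+1$ intervals $[-(q+1)d,-qd)$, $0\le q\le r$, contains none of their timestamps. Fix such a $q$. The facts above this interval are near, and hence recent. Those below it are far.

The copy uses $g(x)$ for every near fact $x$ and every fact $x$ created after the snapshot. The far facts, if there are any, form a match of some $p\in P$. Replace them by a match of $p$ in $c_j$ whose petal avoids the range of $g$ and all petals chosen earlier. At most $ri+r(i-1)<2ri$ facts of $c_j$ have to be avoided, so abundance provides such a match. At an assigned position, this replaces a fact $x$ by $g(x)$.

\emph{Availability.} The chosen facts are distinct. A fact in the petal has not been used before. A fact $g(x)$ is consumed only by the copy of a step that consumes $x$, so it is present whenever $x$ is.

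\emph{Terms.} Near facts and facts created after the snapshot contain only nonces in the domain of $\eta$, and $g$ renames them by $\eta$. The two far tuples have the same type, so they differ by a renaming that agrees with $\eta$ on open nonces. Together these renamings turn the original instance of the action into another instance. Its created facts are the $\eta$-images of the original ones, and their timestamps are $\varphi(t)+D=\varphi(t+D)$.

\emph{Guards.} Constraints between two far facts are preserved by the type. Constraints involving no far fact are preserved because $\varphi$ is increasing and commutes with integer translations. It remains to compare a far timestamp $t_1$ with another value $t_2$.

In dense time, $t_1<-(q+1)d$ and $t_2\ge-qd$. Both inequalities also hold in the copy, the first by the type and the second because $\varphi$ fixes the integers. So $t_2-t_1>d$ in both steps, which settles every constraint between them. In discrete time, $t_2\ge0$ is unchanged. If $t_1\ge-d$, the type determines the integer $t_1$ exactly. Otherwise $t_2-t_1>d$ in both steps.

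\emph{Admissibility.} Sizes of facts are unchanged. We discuss writing spans; for life spans, replace ``write'' by ``touch''. A copy writes exactly the $\eta$-images of the nonces written by its original. Hence at most $b$ spans contain any copied step. Now take a nonce whose new span contains one of the first $n-j$ steps. Either it is written at that step or a later one among the first $n-j$, or it is written by a copy and is therefore open in $c_j$. In both cases its old span contained the step as well.
\end{proof}

\subsection{Codes for Dense Time}

We next express embedding through words of vectors. An \emph{alphabet} $A$ is a finite disjoint union of \emph{boxes} $\NN^e$, with $0\le e\le\kappa$. Here $\kappa$ is the number of possible labels times $L+d+1$. Each box is ordered componentwise, and different boxes are incomparable. On $A^*$ we use Higman's order: $w\le w'$ if the letters of $w$ are dominated, in order, by those of a subsequence of $w'$.

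A \emph{shape} is a product $S=\NN^m\times A_1^*\times\dots\times A_q^*$ with the product order. Its size $|S|$ is $m+q$ plus the total number of boxes. For $u\in S$, let $\|u\|$ be the largest word length or numerical entry in $u$. Writing $\oplus$ for the natural sum of ordinals, put
\[
\rho(A)=\bigoplus_{\text{boxes }\NN^e\text{ of }A}\omega^e,
\qquad
\rk(S)=m\oplus\bigoplus_{l=1}^q\omega^{\rho(A_l)} .
\]
Then $\rk(S)<\beta$, where $\beta=\omega^{\omega^{\kappa+1}}$.

\begin{lemma}\label{lem:code}
Any family of snapshots with $h$ marks splits into at most $(1+\kappa(h+1))^h$ parts with the following property. Each $c_j$ in a part has a code $u_j\in((\NN^\kappa)^*)^{2h+2}$ with $\|u_j\|\le rj$, and within the part $u_i\le u_j$ implies that $c_i$ embeds in $c_j$.
\end{lemma}

\begin{proof}
For a given snapshot, let $0=f_0<\dots<f_s$ list $0$ and the fractional parts of the timestamps of its recent marked facts. Put $f_{s+1}=1$. For each mark, record whether its fact is recent. If it is, record its label, the integer part of its timestamp, and the index $l$ of its fractional part $f_l$. These records determine the part.

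For $f\in[0,1)$, let $v(f)\in\NN^\kappa$ count the unmarked recent facts with fractional part $f$, by label and integer part. For each $l\le s$, the code contains the one-letter word $v(f_l)$ and the word of nonzero vectors $v(f)$ with $f_l<f<f_{l+1}$, in increasing order of $f$. The remaining components are empty.

An inequality between two codes in one part gives an increasing map on the finitely many relevant fractional parts. This map sends each $f_l$ to its counterpart and does not decrease the vectors $v(f)$. Extend it to an increasing bijection of $[0,1]$, and then to $\mathbb R$ by integer translation. This gives $\varphi$, and the inequalities between vectors give the injection.
\end{proof}

The next lemma is the residual computation of Schmitz and Schnoebelen~\cite{SS,HSS}, in the form we need. A map $\psi$ \emph{reflects} the order if $\psi(v)\le\psi(v')$ implies $v\le v'$.

\begin{lemma}\label{lem:res}
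Let $u\in S$, and let $x\ge1$ bound $|S|$, $\|u\|$ and $\kappa$. Then $\{v\in S:u\not\le v\}$ splits into at most $x^2$ parts, each of which has an order-reflecting map into a shape $S'$ with $\rk(S')<\rk(S)$ and $|S'|\le5x^3$. These maps do not increase $\|\cdot\|$.
\end{lemma}

\begin{proof}
First let $a$ be a letter in a box $\NN^e$ of $A$. Form $A_a$ by replacing this box with one copy of $\NN^{e-1}$ for each pair $(l,y)$ with $y<a(l)$. Then $\rho(A_a)<\rho(A)$. The letters $a'$ that do not dominate $a$ map into $A_a$ as follows. If $a'$ lies in another box, keep it. Otherwise take the first $l$ with $a'(l)<a(l)$, delete that coordinate, and use the copy indexed by $(l,a'(l))$. This map reflects the order.

Now classify $v$ by the first component in which $u\le v$ fails. If that component is a number, classify further by its value, which is less than $x$, and delete the component. The rank decreases.

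Otherwise the component of $u$ is a word $a_1\cdots a_p$ over some $A$, with $p\ge1$. Greedy matching factors the component of $v$ as $w_0a_1'w_1\cdots a_t'w_t$, where $t<p$, each $a'_l\ge a_l$, and no letter of $w_l$ dominates $a_{l+1}$. Classify by $t$. Replace the factor $A^*$ by $A_{a_1}^*\times\dots\times A_{a_{t+1}}^*$, which receives the words $w_l$, and by at most $t\kappa$ factors $\NN$, which receive the coordinates of the $a_l'$. This reflects the order, since embeddings of the pieces can be concatenated. Since $\rho(A)\ge1$, the term $\omega^{\rho(A)}$ of the rank is replaced by finitely many smaller powers of $\omega$. Finally, $|S'|\le x+x^2+x(1+x+x^2)\le5x^3$.
\end{proof}

\section{Complexity Results}\label{sec:complex}

We recall the standard hierarchies~\cite{Schmitz14,Schmitz16}. Limit ordinals below $\varepsilon_0$ have the fundamental sequences $(\gamma+\omega^{\alpha+1})(x)=\gamma+\omega^\alpha\cdot(x+1)$ and $(\gamma+\omega^\lambda)(x)=\gamma+\omega^{\lambda(x)}$. For a strictly increasing $G$ with $G(x)>x$, define
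\[
\begin{array}{lll}
G^0(x)=x,& G^{\alpha+1}(x)=G^\alpha(G(x)),& G^\lambda(x)=G^{\lambda(x)}(x),\\
G_0(x)=0,& G_{\alpha+1}(x)=1+G_\alpha(G(x)),& G_\lambda(x)=G_{\lambda(x)}(x).
\end{array}
\]
Then $G_\alpha\le G^\alpha$. For $H(x)=x+1$ we have $H^\alpha(x)=x+H_\alpha(x)$, and $F_\gamma=H^{\omega^\gamma}$ is the fast-growing function. The class $\mathbf F_\gamma$ consists of the problems decidable in time $F_\gamma(p(\cdot))$, for some $p$ from a level below $\gamma$ of the extended Grzegorczyk hierarchy. Our reductions are all elementary.

Let $N(\alpha)$ be the largest coefficient that occurs, at any depth, in the Cantor normal form of $\alpha$. We use two published facts.
\begin{itemize}
\item[(A)] If $x\ge N(\alpha)$, the longest sequence $\alpha_0>\alpha_1>\cdots$ of ordinals below $\alpha$ with $N(\alpha_i)\le G^i(x)$ has exactly $G_\alpha(x)$ terms~\cite[Section~3]{Schmitz14}.
\item[(B)] Let $\gamma\in\{\omega^\omega,\omega^{\omega^\omega}\}$, and let $G$ and $p$ be elementary. A problem decidable in nondeterministic time elementary in $G^{\omega^\gamma}(p(\cdot))$ belongs to $\mathbf F_\gamma$, and this bound can be computed within the same resources~\cite[Sections~4 and~5]{Schmitz16}.
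\end{itemize}

\begin{theorem}\label{th:main}
For arbitrary actions of the form~\eqref{eq:action}, the following hold.
\begin{enumerate}
\item In dense time, width-bounded reachability is $\Fden$-complete.
\item In discrete time, width-bounded and writing-width-bounded reachability are $\Fdis$-complete.
\item In dense time, writing-width-bounded reachability is undecidable, already for $b=2$ and predicates of arity at most one.
\end{enumerate}
The lower bounds in 1 and 2 hold with nullary predicates and no nonces.
\end{theorem}

The theorem follows from Propositions~\ref{pr:upper}, \ref{pr:dense}, \ref{pr:discrete} and~\ref{pr:undec}.

\subsection{Upper Bounds}

\begin{proposition}\label{pr:upper}
The problems in parts 1 and 2 of Theorem~\ref{th:main} belong to $\mathbf F_\gamma$, where $\gamma=\omega^{\omega^\omega}$ in dense time and $\gamma=\omega^\omega$ in discrete time.
\end{proposition}

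\begin{proof}
Take a shortest admissible plan, with snapshots $c_1,\dots,c_n$. At stage $i$ we partition $\{i,\dots,n\}$ into nonempty \emph{classes}. Each class $J$ comes with a number $h$, a set $P$ of patterns, and $h$ marks on each $c_j$ with $j\in J$. These snapshots have the same number of open nonces and are all covered by $P$. In dense time the class also comes with a shape $S$ and codes $u_j\in S$ with $\|u_j\|\le rj$, such that $u_j\le u_{j'}$ implies that $c_j$ embeds in $c_{j'}$.

Put $\pi(P)=\bigoplus_{p\in P}\omega^{\deg p}<\omega^{r+1}$. The \emph{rank} of a class is
\[
\delta(J)=\beta\cdot\pi(P)+\rk(S)\ \text{ in dense time},\qquad
\delta(J)=\pi(P)\ \text{ in discrete time}.
\]
In both cases $\delta(J)<\gamma$. Since $\rk(S)<\beta$, the rank decreases whenever $\pi(P)$ does, whatever happens to $S$.

At stage $1$, group the snapshots by their number of open nonces. Take $h=0$, let $P$ consist of all types with all positions free, and take codes from Lemma~\ref{lem:code}.

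\emph{Passing to the next stage.} Remove $i$ from its class $J$ and redistribute the other $j\in J$ as follows. In dense time, the indices with $u_i\not\le u_j$ are split and recoded by Lemma~\ref{lem:res}. They keep their marks and the set $P$, so their new classes have smaller rank.

For every remaining $j$, Lemma~\ref{lem:short} gives some $p\in P$ that is not $2ri$-abundant in $c_j$. If $p$ has degree zero, it has no match in $c_j$, and $P'=P\setminus\{p\}$ still covers $c_j$. Otherwise take a maximal family of matches of $p$ with disjoint petals. It has fewer than $2ri$ members. Give new marks to all unmarked facts in these petals, and let $h'\le h+2r^2i$ be the new number of marks. By maximality, every match of $p$ now has a marked fact at a free position. Let $P'$ arise from $P$ by replacing $p$ with all patterns obtained by assigning one of the $h'$ marks to one free position of $p$. Then $P'$ covers $c_j$.

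In both cases $\pi(P')<\pi(P)$. Group these indices $j$ by $p$ and by their number of marks. In dense time, split and code each group afresh by Lemma~\ref{lem:code}.

Thus $J$ is replaced by finitely many classes of smaller rank. So the ordinals
\[
\alpha_i=\bigoplus_{J\text{ a class at stage }i}\omega^{\delta(J)}<\omega^\gamma
\]
satisfy $\alpha_1>\alpha_2>\dots>\alpha_n$.

\emph{Sizes.} Suppose that $x$ bounds $\kappa+1$, $ri$, the number of classes at stage $i$, and all their values $h$, $|P|$ and $|S|$. Inspection of the normal form gives $N(\alpha_i)\le x$. A new class has at most $x+2x^2$ marks and at most $x+x(x+2x^2)$ patterns. Its shape has size polynomial in $x$, by Lemmas~\ref{lem:code} and~\ref{lem:res}. The number of new classes is at most
\[
x^2+x\,(2x^2+1)\,\bigl(1+x(3x^2+1)\bigr)^{3x^2}.
\]
So $G(x)=2^{Cx^3}+x$ is a valid bound at stage $i+1$, for a suitable absolute constant $C$. At stage $1$ there is a valid bound $x_1$ that is elementary in the size of the instance. By (A),
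\[
n\le G_{\omega^\gamma}(x_1)\le G^{\omega^\gamma}(x_1).
\]

\emph{The algorithm.} Guess at most this many untimed instances of actions, ending with the goal, together with the individual facts that each one uses. Check availability, freshness, sizes and width. Every timestamp is either an initial one or the time of a step plus a constant. The guards and the order of the steps therefore form a system of difference constraints on the times of the steps. Its solvability, over the reals or the integers, is decidable in polynomial time. Now apply (B).
\end{proof}

\subsection{Lower Bound for Dense Time}

A \emph{Petri data net}~\cite{LNORW} has finitely many places. Its tokens are pairs of a place and a datum from a dense linear order, which we take to be $(0,1)$. A transition $t$ is a sequence $(I_1,O_1),\dots,(I_a,O_a)$ of pairs of multisets of places. To fire it, choose data $f_1<\dots<f_a$, and for each $l$ remove the tokens $I_l$ and add the tokens $O_l$ with datum $f_l$. Deciding whether a given transition can ever fire is a form of coverability, and is $\Fden$-complete~\cite{HSS,Schmitz16}. We represent data by fractional parts, an idea used for timed nets in~\cite{BFHR}.

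\begin{proposition}\label{pr:dense}
In dense time, reachability with nullary predicates and no nonces is $\Fden$-hard.
\end{proposition}

\begin{proof}
Start with $\f{Time}@1$, $\f{Round}@0$, $\f{Idle}@0$, and a fact $p@f$ for each initial token $(p,f)$. For all places $p$, transitions $t$ and $1\le l\le a$, take the actions
\[
\begin{array}{l}
p@T_1\mid T=T_1+1\ \lra\ p@T\\
\f{Round}@T_1,\ \f{Idle}@T_2\mid T=T_1+1\ \lra\ \f{Round}@T,\ Q_{t,0}@T\\
\keep{\f{Round}@T_1},\ Q_{t,l-1}@T_2,\ I_l@T_3\mid T_2<T<T_1+1,\ T=T_3+1\ \lra\ Q_{t,l}@T,\ O_l@T\\
Q_{t,a}@T_1\ \lra\ \f{Idle}@T .
\end{array}
\]
Here $I_l@T_3$ gives the timestamp $T_3$ to every member of $I_l$, and similarly for $O_l@T$. The goal is $Q_{t,a}$ for the given transition $t$.

Facts for places never have integer timestamps, and can be used only at age exactly one. Let $M_j$ be the multiset of tokens $(p,f)$ for which a fact $p@(j-1+f)$ is initial or is ever created. Round $j$ starts at time $j$. If it completes a transition, it does so at times $j+f_1<\dots<j+f_a<j+1$. Then $M_j$ enables the transition with these data, and $M_{j+1}$ is contained in the resulting marking. Extra tokens never disable a transition, so a plan yields a run of the net. Conversely, a run is simulated with one round per transition, by renewing every token that is not removed with the first action.
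\end{proof}

\subsection{Lower Bound for Discrete Time}

We reduce from the following $\Fdis$-complete problem~\cite[Section~2]{Schmitz16}: does a deterministic Minsky machine $M$ of size $n$, whose counters sum to at most $F_{\omega^\omega}(n)$, halt? We follow the scheme of~\cite{CS,Schnoebelen}. It computes a large budget, runs $M$ on that budget, and reverses the computation to check that nothing was lost. What has to be supplied is a store for ordinals made of old facts, which can be read and deleted but never relabelled.

\paragraph{Control and counters.}
A unique control fact holds the state of a finite nondeterministic program. Every action replaces it and requires the time to have advanced since the previous action. A counter $x$ has a unique fact $Z_x$, and its value is the number of facts $C_x$ later than $Z_x$. To increment $x$, create $C_x@T$. To decrement it, consume a fact $C_x$ later than $Z_x$. To reset it to zero, replace $Z_x$ by $Z_x@T$. There are no zero tests.

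\paragraph{Trees.}
There is a single tree $0_0$ of level $0$. A tree of level $e\ge1$ is a finite sequence of trees of level $e-1$, its \emph{children}, and $0_e$ is the empty sequence. For trees of the same level, put $\sigma\prec\tau$ if $\sigma$ has fewer children, or if they have equally many and $\sigma_j\prec\tau_j$ at the \emph{last} position $j$ where they differ. This is a well-order with least element $0_e$. The \emph{branching} of a tree is the largest number of children of any of its nodes.

Put $\ell=n+3$, $s=n+1$ and $\tau^0=(0_{\ell-1},0_{\ell-1})$. Let $\tau^i$ be the greatest tree below $\tau^{i-1}$ with branching at most $s+i$. This sequence ends with some $\tau^w=0_\ell$. The \emph{budget} is $B=s+w$. By induction on $i$, every sequence $\tau^0\succ\sigma^1\succ\sigma^2\succ\cdots$ in which $\sigma^i$ has branching at most $s+i$ satisfies $\sigma^i\preceq\tau^i$. Hence
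\begin{equation}\label{eq:longest}
\text{every such sequence has at most $w$ terms after $\tau^0$.}
\end{equation}

\begin{lemma}\label{lem:budget}
$B\ge F_{\omega^\omega}(n)$.
\end{lemma}

\begin{proof}
We represent ordinals $\alpha<\omega^{\omega^{e-1}}$ by trees of level $e$. For $e=1$, take $\alpha$ children. For $e\ge2$, write $\alpha$ in base $\omega^{\omega^{e-2}}$, and take the representations of its digits as children, least significant first. This map is strictly increasing. The position of the leading digit and the coefficients of all digits are bounded by $N(\alpha)$, so the branching is at most $N(\alpha)+1$.

Let $\alpha=\omega^{\omega^{n+1}}$. By (A) there is a descending sequence $\alpha_0,\alpha_1,\dots$ below $\alpha$ with $H_\alpha(s)$ terms and $N(\alpha_i)\le s+i$. Let $\sigma^{i+1}$ be the tree of level $\ell$ whose only child represents $\alpha_i$. By~\eqref{eq:longest}, $w\ge H_\alpha(s)$. So $B\ge H^\alpha(s)=F_{\omega^{n+1}}(n+1)\ge F_{\omega^\omega}(n)$.
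\end{proof}

\paragraph{Writing and reading.}
The \emph{layout} of $0_0$ is empty. The layout of a tree $(\tau_1,\dots,\tau_m)$ of level $e$ is
\[
S_e,\ \ \text{layout of }\tau_1,\ \ \{E_e,S_e\},\ \ \dots,\ \ \text{layout of }\tau_m,\ \ \{E_e,S_e\}.
\]
The program \emph{writes} a tree by creating these facts in order. The two facts in a pair of braces share a timestamp, and otherwise timestamps strictly increase.

The program works in \emph{passes}. A pass may read the tree of level $\ell$ written by the previous pass while it writes a new one. Two facts $\f{Fence}_0$ and $\f{Fence}_1$ are renewed alternately, one at the start of each pass. So the previous layout is exactly what lies between the older fence, say $\f{Fence}_a$, and the newer one. Apart from its effect on the control fact, the reading action $R_e$ is
\[
\begin{array}{l}
\keep{\f{Fence}_a@U},\ \keep{S_\ell@U_\ell},\dots,\keep{S_{e+1}@U_{e+1}},\ S_e@U_e,\ E_e@V,\ \keep{S_e@V},\ \keep{\f{Fence}_{1-a}@V'}\\
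\qquad\mid\ U<U_\ell<\dots<U_{e+1}<U_e<V<V'\ \lra\ \emptyset .
\end{array}
\]
To \emph{read} a tree $(\sigma_1,\dots,\sigma_m)$ of level $e$ is to read $\sigma_1$, apply $R_e$, read $\sigma_2$, apply $R_e$, and so on up to the $m$th application of $R_e$. Reading $0_0$ takes no action. The tree that is read is determined by this sequence of actions, and need not be the tree that was written.

\begin{lemma}\label{lem:read}
If a pass writes $\tau$, then the next pass can read $\tau$, and any tree $\sigma$ that it reads satisfies $\sigma\preceq\tau$.
\end{lemma}

\begin{proof}
To read $\tau$, let each $R_e$ consume the facts $S_e$ and $E_e$ that enclose the child just finished. The facts $S_{e+1},\dots,S_\ell$ that precede the ancestors of that child are still present.

For the second claim we prove the following by induction on $e$. Let $\sigma$ and $\tau$ have level $e$, and ignore the fences and all facts of levels above $e$ in the actions. If $\sigma$ can be read from a subset of the layout of $\tau$, then $\sigma\preceq\tau$. The case $e=0$ is trivial.

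Let $\tau$ have $m$ children. Each $R_e$ consumes a fact $E_e$, so $\sigma$ has at most $m$ children, and we may assume that it has exactly $m$. Name the facts of level $e$ in time order as $S^0,\dots,S^m$ and $E^1,\dots,E^m$, so that $S^j$ and $E^j$ share a timestamp. Every $E^j$ is consumed together with an earlier $S^i$. Hence $E^1$ is paired with $S^0$, then $E^2$ with $S^1$, and so on. The action that consumes $E^j$ also requires $S^j$, so it precedes the action that consumes $E^{j+1}$. Therefore the $j$th application of $R_e$ consumes $S^{j-1}$ and $E^j$.

While $\sigma_j$ is being read, $S^0,\dots,S^{j-2}$ are gone. The guards then force all lower-level facts used at that stage to be later than $S^{j-1}$.

Suppose that $\sigma\ne\tau$, and let $j$ be the last position where they differ. We claim that for $l=m,m-1,\dots,j$, the reading of $\sigma_l$ uses lower-level facts only from the layout of $\tau_l$. Assume this for all $l'>l$. Since $\sigma_{l'}=\tau_{l'}$, the reading of $\sigma_{l'}$ has as many actions as the layout of $\tau_{l'}$ has $E$-facts, and so consumes them all. Every $E$-fact consumed while reading $\sigma_l$ therefore lies in the layout of $\tau_l$. The other lower-level facts of the same action are later than $S^{l-1}$ and no later than that $E$-fact, so they lie there too. This proves the claim. The induction hypothesis now gives $\sigma_j\prec\tau_j$, and hence $\sigma\prec\tau$.
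\end{proof}

\paragraph{Procedures.}
We use counters $x_e$ and $y_e$ for $1\le e\le\ell$. To \emph{restore} $x_e$ is to move any number of units from $y_e$ to $x_e$ and then reset $y_e$. The following procedures work on trees of level $e$. Their recursion depth is at most $\ell$, so they fit in a finite control of elementary size.
\begin{itemize}
\item $\f{Less}_e$ reads an arbitrary child and writes an arbitrary child, any number of times. Then it either reads at least one more child and stops, or (if $e\ge2$) applies $\f{Less}_{e-1}$ to the next child and copies the remaining children. It can read $\sigma$ and write $\tau$ exactly when $\tau\prec\sigma$.
\item $\f{Full}_e$ reads any number of children with $\f{Full}_{e-1}$, moving one unit from $x_e$ to $y_e$ for each. Then it resets $x_e$ and restores it. $\f{Full}_0$ does nothing.
\item $\f{Next}_e$ reads a child with $\f{Full}_{e-1}$ and writes the child $0_{e-1}$, any number of times. Then it either writes one more child $0_{e-1}$ and stops, or (if $e\ge2$) applies $\f{Next}_{e-1}$ to the next child and copies the remaining children.
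\end{itemize}

\begin{lemma}\label{lem:next}
Suppose that all $y_e$ are initially zero, and let $z\ge1$.
\begin{enumerate}
\item If $\f{Next}_\ell$ reads $\sigma$, writes $\tau$ and ends with all $x_e\ge z$, then every $\xi\prec\tau$ of branching at most $z$ satisfies $\xi\preceq\sigma$.
\item If all $x_e=z$, and $\sigma\prec\tau$ are consecutive among the trees of branching at most $z$, then $\f{Next}_\ell$ can read $\sigma$ and write $\tau$, leaving the counters unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
The sums $x_e+y_e$ never increase. After a call of $\f{Full}_e$, we have $y_e=0$ and $x_e$ is at most the number of children read. So, under the hypothesis of 1, every node of positive level read by $\f{Full}$ has at least $z$ children. By induction on the level, a tree read by $\f{Full}$ is then $\succeq$ every tree of its level with branching at most $z$.

We prove 1 for $\f{Next}_e$ by induction on $e$. In the first alternative, $\tau$ is the least tree with one more child than $\sigma$. So $\xi$ has at most as many children as $\sigma$, and the preceding paragraph gives $\xi\preceq\sigma$.

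In the second alternative, let the recursive call occur at position $j$. If $\xi$ has fewer children than $\tau$, or last differs from $\tau$ after position $j$, then $\xi\prec\sigma$. The last difference cannot be before $j$, where the children of $\tau$ are least. If it is at $j$, then $\xi_j\preceq\sigma_j$ by induction, $\xi_l\preceq\sigma_l$ for $l<j$ by the preceding paragraph, and $\xi_l=\sigma_l$ for $l>j$. So $\xi\preceq\sigma$.

For 2, the greatest tree of a given level and branching at most $z$ is the complete $z$-ary tree, and $\f{Full}$ can read it without changing the counters. The successor of $\sigma$ is found as on an odometer. Replace the initial complete children by least ones. Then advance the first incomplete child, or append a least child if there is none. This is a run of $\f{Next}$.
\end{proof}

\begin{proposition}\label{pr:discrete}
In discrete time, reachability with nullary predicates and no nonces is $\Fdis$-hard.
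\end{proposition}

\begin{proof}
The program has three phases.

\emph{Forward phase.} Write $\tau^0$ and set all $x_e$ to $s$. Then perform any number of rounds. A round increments all $x_e$ and makes a pass with $\f{Less}_\ell$. During this pass, each child written for a node of level $e$ moves one unit from $x_e$ to $y_e$, and $x_e$ is restored when the node is complete.

The tree written in round $i$ has branching at most $s+i$. By Lemma~\ref{lem:read}, it is smaller than the tree written before it. By~\eqref{eq:longest} there are at most $w$ rounds, so the phase ends with $x_1\le B$. Writing $\tau^1,\dots,\tau^w$ achieves $x_1=B$.

\emph{Simulation phase.} Move any number of units from $x_1$ to a reserve counter, and reset all $x_e$. Run $M$, paying for increments from the reserve and returning decrements to it. Replace each successful zero test by a reset. When $M$ halts, repeatedly remove a unit from the reserve or from a counter of $M$ and increment all $x_e$. The $x_e$ end with a common value $B'\le B$. If $B'=B$, then no reset of a counter of $M$ destroyed a unit, so the simulation was faithful.

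\emph{Backward phase.} Write $0_\ell$. Then perform any number of rounds, each consisting of a pass with $\f{Next}_\ell$ followed by a decrement of all $x_e$. Finally, read $\tau^0$, decrement all $x_e$ another $s$ times, and create the goal fact.

If $M$ halts, Lemma~\ref{lem:budget} lets us enter the last phase with $B'=B$. By Lemma~\ref{lem:next}(2), its rounds can then write $\tau^{w-1},\dots,\tau^0$, and the goal is reached.

Conversely, suppose that the goal is reached after $m$ backward rounds. Number these rounds from the end, and let $\sigma^i$ be the tree read in round $i$. Put $\sigma^0=\tau^0$. At the end of the pass of round $i$, all $x_e$ are at least $s+i$. We claim that $\tau^i\preceq\sigma^i$ for $i\le\min(m,w)$. Indeed, if this holds for $i-1$, then $\tau^i\prec\tau^{i-1}\preceq\sigma^{i-1}$. By Lemma~\ref{lem:read}, $\sigma^{i-1}$ is at most the tree written in round $i$. So Lemma~\ref{lem:next}(1), with $z=s+i$, gives $\tau^i\preceq\sigma^i$.

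The first tree read in this phase is $\sigma^m=0_\ell$, whereas $\tau^i\ne0_\ell$ for $i<w$. Hence $m\ge w$ and $B'\ge s+m\ge B$. So the simulation was faithful, and $M$ halts.
\end{proof}

\subsection{Conditions for Decidability}

Neither the bound on the size of facts nor the restriction on nonces can simply be dropped~\cite{DLMS,KBNST}. We now show that in dense time the width cannot be replaced by the writing width. The reason is that a nonce can link two fractional parts long after it was last written. Similar links underlie the undecidability of timed networks with two clocks per process~\cite{ADM}.

\begin{proposition}\label{pr:undec}
In dense time, reachability is undecidable for systems whose predicates have arity at most one, whose facts have size at most two, and whose plans all have writing width at most two.
\end{proposition}

\begin{proof}
Consider a finite-state machine with a queue. An instruction $(q,a,q',a')$ removes the front symbol $a$, appends $a'$, and changes the state from $q$ to $q'$. It is undecidable whether, for some $m\ge1$, the machine can reach its final state from state $q_0$ with queue $\square^{m-1}\#$. Indeed, by rotating the queue it can simulate a Turing machine on $m-1$ cells.

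Start with $\f{Time}@0$, $\f{Start}@0$, $\f{Init}(\nu_0)@0$ and $A(\nu_0)@0$, where $\nu_0$ is a constant. Take the following actions, with one copy of the last for each instruction:
\[
\begin{array}{l}
\keep{\f{Start}@T_1},\ \f{Init}(X)@T_0\mid T_0<T<T_1+1\\
\qquad\lra\ \exists Y.\,[\f{Init}(Y)@T,\ A(Y)@T,\ C_\square(X)@T]\\[2pt]
\keep{\f{Start}@T_1},\ \f{Init}(X)@T_0\mid T=T_1+1\\
\qquad\lra\ \exists Y.\,[Q_{q_0}(Y)@T,\ A(Y)@T,\ C_\#(X)@T]\\[2pt]
Q_q(X)@T_0,\ A(Z)@T_1,\ C_a(Z)@T_2\mid T_0=T_1+1,\ T=T_2+1\\
\qquad\lra\ \exists Y.\,[Q_{q'}(Y)@T,\ A(Y)@T,\ C_{a'}(X)@T].
\end{array}
\]
The goal is the control fact of the final state.

Let step $i$ occur at time $t_i$, and put $t_0=0$. The step creates a nonce $\nu_i$, the fact $A(\nu_i)@t_i$, and a fact $C_a(\nu_{i-1})@t_i$ holding the $i$th symbol appended. So $\nu_i$ is written only at steps $i$ and $i+1$.

The second action occurs at some step $m$, with $t_0<\dots<t_m=t_0+1$, and any $m\ge1$ is possible. Suppose inductively that $t_0<\dots<t_{m+i}=t_i+1$. In step $m+i+1$, the guard forces $Z=\nu_i$. So this step removes the $(i+1)$st symbol and occurs at time $t_{i+1}+1>t_{m+i}$. It is possible exactly when an instruction applies to the current state and that symbol. Thus plans correspond to accepting runs of the machine.
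\end{proof}

\begin{remark}\label{rem:copy}
It is also essential that created facts are stamped from the global time. Suppose that a created fact could inherit the timestamp of a used fact. Let the system leave a marker at each integer time. Represent a counter by two unique facts, its value being the difference of their timestamps. Incrementing recreates the later fact at the marker one unit ahead of it. Decrementing does the same to the earlier fact, under the guard that the two timestamps differ. A zero test checks that they are equal. This simulates a Minsky machine without nonces, in either model of time.
\end{remark}

\section{Related and Future Work}\label{sec:related}

The closest work is that of Kanovich et al.~\cite{KBNST}, whose rule format we use unchanged. Their circle-configurations give a finite quotient of a balanced system, and Lemma~\ref{lem:code} uses the same ordering of fractional parts. Their theorem has been extended to plans that avoid critical configurations~\cite{Compliance}, and related results concern infinite traces~\cite{TSDS} and resilience~\cite{Resilience}. These results concern balanced systems, for which PSPACE remains the right bound for reachability. Theorem~\ref{th:main} enlarges the decidable class and gives the exact price of doing so.

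Abdulla and Nyl\'en~\cite{AN} decide coverability for timed-arc Petri nets using words of multisets, and Bouyer, Haddad and Reynier~\cite{BHR} add read arcs. Haddad, Schmitz and Schnoebelen~\cite{HSS} prove $\Fden$-completeness for timed-arc nets and data nets, and our dense lower bound rests on their theorem. In timed-arc nets each age is compared only with constants, so sufficiently old tokens in a place are interchangeable. Our upper bound shows that comparisons between arbitrary timestamps, together with nonces of bounded width, do not raise the complexity class.

Yamamoto, Cottin and Hagiya~\cite{YCH} study a different formalism, also called timed multiset rewriting. They show that coverability becomes undecidable there once constraints between two clocks are allowed. Theorem~\ref{th:main} shows that this does not carry over to actions of the form~\eqref{eq:action}. Remark~\ref{rem:copy} shows how small a change of format restores undecidability.

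Abdulla, Deneux and Mahata~\cite{ADM} found a gap in decidability between discrete and dense time for timed networks with several clocks per process. Parts 2 and 3 of Theorem~\ref{th:main} exhibit such a gap for multiset rewriting.

Abdulla et al.~\cite{Recency} verify untimed database-driven systems in which actions may modify only a bounded number of the most recent data values. Writing width is a restriction in the same spirit, but the models are incomparable. They allow first-order guards. We allow only positive guards, but permit timestamps, the deletion of any fact, and any choice of the nonces that remain writable.

Marking a maximal family of disjoint petals is the classical step in the sunflower lemma of Erd\H os and Rado~\cite{ER}. We combine it with the residual method of~\cite{SS,HSS} and the length function theorem of~\cite{Schmitz14}. To our knowledge, Lemma~\ref{lem:short}, the resulting upper bounds, and the store of Lemma~\ref{lem:read} are new.

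We have not addressed the probabilistic analysis in~\cite{KBNST}. It would also be useful to identify unbalanced protocol theories of elementary complexity, for instance by limiting how intruder knowledge may be compared with time. The two lower bounds indicate what such a restriction must prevent: the periodic renewal of unboundedly many fractional parts, and the ordered consumption of nested intervals of old facts.

\end{document}
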